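\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle_\sigma}

\title{The Optimal Weak Harnack Estimate For The Nonlocal Trudinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal form of the weak Harnack estimate on time slices for supersolutions of
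\[
\partial_t(|u|^{p-2}u)+Lu=0,\qquad 1<p<\infty,
\]
where $L$ is a nonlocal operator of $p$-Laplace type. The kernel is measurable and comparable to an arbitrary nonincreasing radial profile, on which no scaling or doubling condition is imposed. The estimate holds with the exponent $p-1$ and with every waiting time, and the logarithm of its constant is bounded by an explicit rate. For each profile, both the exponent and the rate are optimal. For the fractional $p$-Laplacian we obtain two-sided bounds for the best constant which are uniform in $s\in(0,1)$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The Problem}
We determine the best exponent and, up to a power, the best constant in the weak Harnack estimate for supersolutions of
\begin{equation}\label{eq:main}
\partial_t(|u|^{p-2}u)+Lu=0\quad\text{in }E\times I .
\end{equation}
Here $p\in(1,\infty)$, $E\subset\R^N$ is open, $I$ is an open interval and
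\[
Lu(x,t)=\mathrm{P.V.}\int_{\R^N}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy .
\]
The kernel is measurable and, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:K}
\lambda j(|x-y|)\le K(x,y,t)=K(y,x,t)\le\Lambda j(|x-y|).
\end{equation}
The \emph{profile} $j:(0,\infty)\to[0,\infty)$ is any nonincreasing, right-continuous function with
\begin{equation}\label{eq:j}
0<\int_{\R^N}\min\{1,|z|^p\}\,j(|z|)\,dz<\infty .
\end{equation}
The choice $j(r)=r^{-N-sp}$ gives the nonlocal Trudinger equation. Kernels of mixed order, of order zero, of finite range and integrable kernels are also admitted.

\subsection{Context}
For $j(r)=r^{-N-sp}$ and globally nonnegative supersolutions, Prasad \cite{Pra} proved that
\begin{equation}\label{eq:old}
\Big(\fint_{B_\rho}u^q(\cdot,\tau)\,dx\Big)^{1/q}\le H\inf_{B_{2\rho}}u(\cdot,t),\qquad \delta_0(\rho/2)^{sp}<t-\tau<\delta_0\rho^{sp},
\end{equation}
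with a small exponent $q$ and constants $\delta_0,H$, all of which depend on $s$. This leaves three questions. How large can $q$ be? How does $H$ depend on the waiting time and on the kernel? For which profiles does such an estimate hold? We answer them within the class \eqref{eq:K}--\eqref{eq:j}. The earlier results are as follows.

\subsubsection{Local Case}
The Harnack inequality for $\partial_t(|u|^{p-2}u)=\Delta_pu$ is due to Trudinger \cite{Tru}; see also \cite{GV,KK}. For linear equations, the pointwise estimate of Moser \cite{Mos} shows that the constant grows like $\exp(C\rho^2/t)$ as the waiting time $t$ tends to zero. The method of expansion of positivity is developed in \cite{DGV}, and for Trudinger's equation in \cite{BDL}.

\subsubsection{Nonlocal Case}
For $p=2$ and fractional kernels, the weak Harnack inequality was proved in \cite{FK}, and with tails that are only integrable in time in \cite{KW,Liao}. Liao and Weidner \cite{LW} obtained \eqref{eq:old} with $q=1$ in this linear case.

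For general $p$, Shang and Zhang \cite{SZ} extended \eqref{eq:old}, still with an unspecified exponent, to supersolutions which are only locally nonnegative. They reached the exponent $p-1$ for space-time averages. Ciani and Nakamura \cite{CN} proved the full Harnack inequality for solutions. In \cite{SZ}, and in the Harnack inequality of \cite{CN}, the negative tail has to be more than integrable in time. Prasad \cite{Pra2} removed the time gap from the Harnack inequality for the parabolic fractional $p$-Laplace equation with $p>2$. Cassanello, De Filippis and Stanko \cite{CDS} did so for doubly nonlinear equations, including \eqref{eq:main}. They also bound supersolutions from below by their positive tail, under an $L^1$ condition on the negative tail.

All these works concern fractional kernels, and the nonlinear ones treat a fixed $s$. As far as we know, \eqref{eq:old} with $q=p-1$ is new for $p\ne2$ even in that setting. Stationary equations with kernels of general order are studied in \cite{OS,LT}. In the linear translation invariant case, nonincreasing profiles correspond to unimodal L\'evy processes, whose densities are estimated in \cite{BGR,GRT}; see also \cite{Szt}. The lower bounds found there are the model for our estimate \eqref{eq:B}.

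Under \eqref{eq:j} alone there is no Sobolev embedding, so the usual iterations are not available. We write $L$ as a superposition of operators with a single jump range $\sigma$ and prove each inequality for one range at a time, with constants independent of $\sigma$. This gives a De Giorgi lemma without scaling (Lemma \ref{lem:DG}) and a lemma on the persistence of the mass $\int u^{p-1}$ (Lemma \ref{lem:mass}). A chain of balls with an optimized radius then gives the constant. Borrowed ideas are credited where they are used.

\subsection{Notation and Definition}
\subsubsection{Notation}
\begin{itemize}
\item $B_r(x)$ is the open ball and $B_r=B_r(0)$. Infima of functions are essential infima.
\item $J(v)=|v|^{p-2}v$ and $[w]=w(x)-w(y)$. If $u\ge0$, then $U=u^{p-1}$. We often write $u(t)$ for $u(\cdot,t)$.
\item A \emph{universal} constant depends only on $N,p,\lambda,\Lambda$. In particular, it does not depend on $j$. The letters $c,C$ denote positive universal constants unless we say otherwise.
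\item A \emph{cutoff} is a Lipschitz function $\zeta:\R^N\to[0,1]$ with compact support in the set where the equation holds.
\end{itemize}
We attach to the profile the quantities
\[
h_0(\rho)=\rho^{-p}\!\int_{B_\rho}\!|z|^pj(|z|)\,dz,\quad
h(\rho)=h_0(\rho)+\!\int_{\R^N\setminus B_\rho}\!\!j(|z|)\,dz,\quad
\Psi_\rho(\xi)=\!\int_{B_\rho}\!\big(e^{\xi|z|/\rho}-1\big)^pj(|z|)\,dz .
\]
The function $\xi^{-p}\Psi_\rho(\xi)$ is continuous, nondecreasing and at least $h_0(\rho)>0$. Hence for $t>0$ the equation $t\Psi_\rho(\xi)=\xi$ has exactly one positive root $\Xi(\rho,t)$. The rate in our estimate is
\begin{equation}\label{eq:Phi}
\Phi(\rho,t)=\Xi(\rho,t)+t\,h(\rho),\qquad\text{and we note that}\qquad \Xi(\rho,t)\le\big(t\,h_0(\rho)\big)^{-\frac1{p-1}} .
\end{equation}

\subsubsection{Function spaces}
Let $W^{j,p}(\Omega)$ be the space of all $w\in L^p(\Omega)$ with $\iint_{\Omega\times\Omega}|[w]|^pj(|x-y|)\,dx\,dy<\infty$. We put
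\[
\cE_t(u,\phi)=\frac12\iint_{\R^N\times\R^N}J([u])\,[\phi]\,K(x,y,t)\,dx\,dy .
\]

\subsubsection{Definition of weak solution}
\begin{definition}\label{def:sol}
Let $f\in L^1_{\rm loc}(I)$. Let $u:\R^N\times I\to\R$ be measurable with $u\in L^p_{\rm loc}(I;W^{j,p}_{\rm loc}(E))$, and suppose that $\int_\Omega\int_{\R^N\setminus\Omega'}|u(y,t)|^{p-1}j(|x-y|)\,dy\,dx$ is locally integrable in $t$ whenever $\Omega\Subset\Omega'\Subset E$. We call $u$ a \emph{supersolution with source $f$} in $E\times I$ if
\[
\int_I\Big(-\int J(u)\,\partial_t\phi\,dx+\cE_t(u,\phi)\Big)dt\ge\int_If(t)\int\phi\,dx\,dt
\]
for all $0\le\phi\in L^p(I;W^{j,p}(\R^N))$ with compact support in $E\times I$ such that $\phi$ and $\partial_t\phi$ are bounded. For $f=0$ we call $u$ a supersolution of \eqref{eq:main}.
\end{definition}

We call $t$ a \emph{Lebesgue time} if $\fint_{t-\ep}^{t+\ep}\|u(t')-u(t)\|_{L^p(\Omega)}^p\,dt'\to0$ as $\ep\to0$ for all $\Omega\Subset E$. Almost every time is one. In the proofs, slices are evaluated only at Lebesgue times, and ``for all $t$'' refers to these.

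\subsection{Main Theorem}
\begin{theorem}\label{thm:main}
Assume \eqref{eq:K} and \eqref{eq:j}. Let $u$ be a supersolution of \eqref{eq:main} with $u\ge0$ in $B_{2\rho}(x_0)\times I\subset E\times I$, and let $\tau<t$ be Lebesgue times. Put
\[
\cM=\inf_{B_\rho(x_0)}u^{p-1}(\cdot,t)+\int_\tau^t\!\int_{\R^N\setminus B_{2\rho}(x_0)}u_-^{p-1}(y,t')\,j\big(|y-x_0|-\tfrac32\rho\big)\,dy\,dt' .
\]
Then, with $C=C(N,p,\lambda,\Lambda)$,
\begin{equation}\label{eq:A}
\fint_{B_\rho(x_0)}u^{p-1}(\cdot,\tau)\,dx\le Ce^{C\Phi(\rho,t-\tau)}\cM
\end{equation}
and
\begin{equation}\label{eq:B}
(t-\tau)j(4\rho)\!\int_{B_\rho(x_0)}\!u^{p-1}(\cdot,\tau)\,dx+\int_\tau^t\!\int_{\R^N}u_+^{p-1}(y,t')\,j(|y-x_0|+2\rho)\,dy\,dt'\le Ce^{C(t-\tau)h(\rho)}\cM .
\end{equation}
\end{theorem}

To state the optimality, take $K=j(|x-y|)$. Let $H_q(\rho,t)\in[0,\infty]$ be the least $H$ such that
\[
\Big(\fint_{B_\rho}u^q(\cdot,\tau)\,dx\Big)^{\frac{p-1}q}\le H\inf_{B_\rho}u^{p-1}(\cdot,\tau+t)
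\]
for all globally nonnegative supersolutions in a cylinder $B_{2\rho}\times I$ and all Lebesgue times $\tau,\tau+t\in I$.

\begin{theorem}\label{thm:opt}
For every profile $j$ and all $\rho,t>0$ the following hold, with $c,C$ depending only on $N,p$ and $c_q>0$ depending only on $N,p,q$.
\begin{enumerate}
\item[(i)] If $q>p-1$, then $H_q(\rho,t)=\infty$.
\item[(ii)] If $0<q\le p-1$, then $c_qe^{c\Phi(\rho,t)}\le H_q(\rho,t)\le Ce^{C\Phi(\rho,t)}$.
\item[(iii)] If $j(r)=s(1-s)r^{-N-sp}$ with $s\in(0,1)$, and $\theta=t\rho^{-sp}$, then
\[
c\,\Gamma_C\le\frac1{H_{p-1}(\rho,t)}\le C\,\Gamma_c,\qquad\text{where}\quad
\Gamma_a=e^{-a\theta}\Big(s(1-s)\theta+\exp\big(-a(s\theta)^{-\frac1{p-1}}\big)\Big).
\]
\end{enumerate}
\end{theorem}

The lower bound in (iii) comes from Theorem \ref{thm:main}, so it holds for all kernels comparable to this profile, with constants depending also on $\lambda,\Lambda$. For fixed $s$ the best constant blows up exactly like $1/\theta$ as $\theta\to0$. As $s\to1$ it passes to $\exp(C\theta^{-1/(p-1)})$, which is Moser's rate when $p=2$.

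\begin{remark}
Supersolutions in the sense of \cite{Pra} satisfy Definition \ref{def:sol}. For them, and for $0\le\varphi\in C_c^\infty(E)$, the function $t\mapsto\int J(u)\varphi\,dx$ is the sum of a nondecreasing and a continuous function. Approximating $\tau$ from the right and $t$ from the left by Lebesgue times, we see that Theorem \ref{thm:main} holds for \emph{all} $\tau<t$. Applied with radius $2\rho$, it gives \eqref{eq:old} with $q=p-1$ and any $\delta_0>0$.
\end{remark}

\begin{remark}
The waiting time $t(\rho)$ can be chosen so that $H_q(\rho,t(\rho))$ is bounded in $\rho$, for one or for all $q\le p-1$, if and only if $h/h_0$ is bounded. Indeed, if $h\le Ah_0$, then $\Phi(\rho,1/h(\rho))\le1+A^{1/(p-1)}$. Conversely, if $\Phi(\rho,t)\le A$, then $th\le A$, while $\Psi_\rho(\xi)\le(\xi e^\xi)^ph_0$ gives $th_0\ge A^{1-p}e^{-pA}$.
\end{remark}

\begin{remark}
The monotonicity of $j$ cannot simply be dropped. Let $N=1$ and $K=j=\ep^{-1}\chi_{(1/2,1/2+\ep)}(|x-y|)$, so that $\Phi(1,1)$ stays bounded as $\ep\to0$. Let $0\le\psi\not\equiv0$ be smooth and $\frac12$-periodic with $\psi(0)=0$. For any $\delta>0$, the function $u=(\psi(x)+\delta(1+t))^{1/(p-1)}$ satisfies $|Lu|\le\delta=\partial_tU$ for $-\frac12<t<2$ once $\ep$ is small. As $\inf U(1)=2\delta$, \eqref{eq:A} fails. We do not know what happens for nonmonotone radial profiles when $N\ge2$.
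\end{remark}

\section{Auxiliary Results}
\subsection{Technical Lemmas}
Let $b=\max\{p-1,1/(p-1)\}$. For $U=u^{p-1}\ge0$ and $\vartheta\le1$ put
\[
\fg(U,\vartheta)=\int_U^\infty\big(\vartheta_+^{\frac1{p-1}}-w^{\frac1{p-1}}\big)_+dw,\qquad v=\big(\vartheta_+^{\frac1{p-1}}-u\big)_+ .
\]
This is the function $\fg_-$ of \cite{BDL,Pra}, written in the variable $u^{p-1}$.

\begin{lemma}\label{lem:g}
If $0\le u_1\le u_2\le1$, then $u_2-u_1\ge b^{-1}(u_2^{p-1}-u_1^{p-1})^b$. The function $\fg$ is $C^1$ and
\[
\partial_U\fg=-v,\qquad v/b\le\partial_\vartheta\fg\le bv,\qquad0\le\fg\le v,\qquad \fg\ge c\,\ep^{1+b}\ \text{ if }U\le\vartheta-\ep .
\]
\end{lemma}
\begin{proof}
The first claim follows from the mean value theorem if $p\ge2$, and from the subadditivity of $u^{p-1}$ if $p<2$. Where $v>0$ we have $\partial_\vartheta\fg=v\,\frac{1-X^{p-1}}{(p-1)(1-X)}$ with $X=u\vartheta^{-1/(p-1)}\in[0,1)$, and the fraction lies in $[1/b,b]$. The integrand of $\fg$ is at most $v$ and vanishes for $w>1$. If $U\le\vartheta-\ep$, it is at least $b^{-1}(\ep/2)^b$ on an interval of length $\ep/2$.
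\end{proof}

Inequalities like the next ones are standard for nonlocal energies; compare \cite{DKP}. We fix $\gamma=\frac{p-1}{2Np}\in(0,1)$ and, for $0\le u_1\le u_2$, put
\[
D(u_1,u_2)=D(u_2,u_1)=\frac{(u_2-u_1)^p}{(1+u_2)(1+u_1)^\gamma}.
\]

\begin{lemma}\label{lem:alg}
Let $0\le u_1\le u_2$, $\zeta_1,\zeta_2\in[0,1]$ and $Q=(u_2-u_1)^{p-1}(g(u_1)\zeta_1^p-g(u_2)\zeta_2^p)$.
\begin{enumerate}
\item[(i)] If $g(u)=(k-u)_+$ with $k\le1$, then $Q\ge c|g(u_1)\zeta_1-g(u_2)\zeta_2|^p-C\chi_{\{u_2<k\}}|\zeta_1-\zeta_2|^p$.
\item[(ii)] If $g(u)=(u+\ep)^{1-p}$ with $\ep>0$, then $Q\ge c\,\zeta_1^p\log^p\frac{u_2+\ep}{u_1+\ep}-C|\zeta_1-\zeta_2|^p$.
\item[(iii)] If $g(u)=(1+u)^{-\gamma}$, then $Q\ge c\,\zeta_1^pD(u_1,u_2)-C(1+u_2)^{p-1}|\zeta_1-\zeta_2|^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g_i=g(u_i)$. The case $g_1=g_2$ is trivial, so let $g_1>g_2$. By convexity, $\zeta_2^p\le(1+\omega)\zeta_1^p+C\omega^{1-p}|\zeta_1-\zeta_2|^p$ for $0<\omega\le1$. The choice $\omega=(g_1-g_2)/(2g_1)$ gives
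\[
Q\ge\tfrac12(u_2-u_1)^{p-1}(g_1-g_2)\zeta_1^p-Cg_2\Big(\frac{(u_2-u_1)g_1}{g_1-g_2}\Big)^{p-1}|\zeta_1-\zeta_2|^p .
\]
For (i), note that $u_2-u_1\ge g_1-g_2$, with equality if $g_2>0$, and that $|g_1\zeta_1-g_2\zeta_2|\le(g_1-g_2)\zeta_1+g_2|\zeta_1-\zeta_2|$. For (ii), put $X=\frac{u_1+\ep}{u_2+\ep}$. The coefficient of $\frac12\zeta_1^p$ is $(X^{-1}-1)^{p-1}(1-X^{p-1})\ge c\log^p(1/X)$, and that of $|\zeta_1-\zeta_2|^p$ is $C\big(\frac{1-X}{1-X^{p-1}}\big)^{p-1}\le C$. For (iii), use $1-X^\gamma\ge\gamma(1-X)$ with $X=\frac{1+u_1}{1+u_2}$.
\end{proof}

\subsection{Decomposition of the Kernel}
Since $j$ is nonincreasing, right-continuous and tends to $0$ at infinity, there is a measure $m$ on $(0,\infty)$ with $j(r)=\int_{(r,\infty)}|B_\sigma|^{-1}dm(\sigma)$. Write $K=a\,j$ with $a$ symmetric and $\lambda\le a\le\Lambda$ everywhere. For a function $Z$ of $(x,y)$ put
\[
\av{Z}=\int_{\R^N}\fint_{B_\sigma(x)}Z(x,y)\,dy\,dx,\qquad \cE^\sigma_t(u,\phi)=\tfrac12\av{a\,J([u])\,[\phi]} .
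\]
Then $\cE_t=\int\cE_t^\sigma\,dm(\sigma)$. The pairing $\av{\cdot}$ is symmetric in $x$ and $y$, so
\begin{equation}\label{eq:nondiv}
\cE^\sigma_t(u,\phi)=\int\phi(x)\fint_{B_\sigma(x)}a\,J(u(x)-u(y))\,dy\,dx .
\end{equation}
Averaging $\min\{1,|z|/r\}^p$ over $B_\sigma$ shows that
\begin{equation}\label{eq:hm}
c\int\min\{1,\sigma/r\}^p\,dm\le h(r)\le\int\min\{1,\sigma/r\}^p\,dm,\qquad r^{-p}\int_{(0,r]}\sigma^p\,dm\le Ch_0(r).
\end{equation}
Also, $h$ is nonincreasing, while $r^ph(r)$ and $r^ph_0(r)$ are nondecreasing.

We write $u\in\cS(m,f)$ in $\Omega$ if $u$ is a \emph{globally nonnegative} supersolution with source $f$ in $\Omega\times I$ for the form $\int\cE^\sigma_t\,dm$. Here $m=0$ is allowed. The class is stable under scaling. The function $A^{1/(p-1)}u(x_0+rx,t_0+\theta t)$ has the source $A\theta f(t_0+\theta t)$, and its measure is $\theta$ times the image of $m$ under $\sigma\mapsto\sigma/r$. The quantities $th(\rho)$, $th_0(\rho)$, $t\rho^Nj(\rho)$ and $\Xi(\rho,t)$ are invariant.

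\subsection{Poincar\'e Lemma}
The following subdivision argument is familiar from \cite{BBM}.
\begin{lemma}\label{lem:poin}
Let $0<\sigma\le r$, let $\Omega\subset\R^N$ be measurable and put $\Omega'=\Omega+B_r$. If $|\{w=0\}\cap B_r(x)|\ge\alpha|B_r|$ for all $x\in\Omega$, then
\[
\sigma^p\int_\Omega|w|^p\,dx\le C\alpha^{-1}r^p\av{|[w]|^p\chi_{\Omega'\times\Omega'}} .
\]
\end{lemma}
\begin{proof}
Let $n=\lceil r/\sigma\rceil\le 2r/\sigma$. For $x\in\Omega$,
\[
\alpha|w(x)|^p\le\fint_{B_r}|w(x)-w(x+z)|^pdz\le n^{p-1}\sum_{i=0}^{n-1}\fint_{B_r}\big|w(x+\tfrac in z)-w(x+\tfrac{i+1}nz)\big|^pdz .
\]
Integrate in $x$ and note that $z/n$ ranges over $B_{r/n}$, where $\sigma/2\le r/n\le\sigma$.
\end{proof}

\section{Preliminary Estimates}
\subsection{Energy Estimates}
We justify testing with functions of $u$ by the convexity argument of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{lem:chain}
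Let $u\in\cS(m,f)$ and let $\vartheta(t)$ be absolutely continuous. Let $G(U,\vartheta)$ be $C^1$ with bounded gradient. Suppose that $g=\partial_UG(u^{p-1},\vartheta)$ is nonnegative and, as a function of $u$, nonincreasing and uniformly Lipschitz. Then for every test function $\phi$,
\begin{equation}\label{eq:chain0}
\int_I\Big(-\int G\,\partial_t\phi\,dx+\cE_t(u,g\phi)\Big)dt\ge\int_I\int(fg+\vartheta'\partial_\vartheta G)\phi\,dx\,dt .
\end{equation}
In particular, for a cutoff $\zeta$ and Lebesgue times $t_1<t_2$,
\begin{equation}\label{eq:chain}
\int G\zeta^p\,dx\Big|_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\Big(-\cE_t(u,g\zeta^p)+\int(fg+\vartheta'\partial_\vartheta G)\zeta^p\,dx\Big)dt .
\end{equation}
\end{lemma}
\begin{proof}
Test with $\fint_t^{t+\ep}g\phi\,dt'$. As $\ep\to0$, this converges to $g\phi$ in $L^p(I;W^{j,p}(\R^N))$ and boundedly a.e., so the energy and source terms converge. The time term equals $\iint\ep^{-1}(U(t)-U(t-\ep))\,g(t)\phi(t)$. Since $G$ is concave in $U$,
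\[
(U(t)-U(t-\ep))\,g(t)\le G(U(t),\vartheta(t))-G(U(t-\ep),\vartheta(t)).
\]
Add and subtract $G(U(t-\ep),\vartheta(t-\ep))$ and shift the time variable. The resulting upper bound for the time term converges to $-\iint G\partial_t\phi-\iint\vartheta'\partial_\vartheta G\,\phi$, because the difference quotients of $\vartheta$ converge in $L^1$. This proves \eqref{eq:chain0}. Letting $\phi$ tend to $\chi_{(t_1,t_2)}\zeta^p$ gives \eqref{eq:chain}.
\end{proof}

\begin{lemma}\label{lem:trunc}
If $u\in\cS(m,-f)$ with $f\ge0$, and $k>0$, then $\bar u=\min\{u,k\}\in\cS(m,-f)$.
\end{lemma}
\begin{proof}
Use \eqref{eq:chain0} with $g=\min\{1,(k-u)_+/\ep\}$ and $G(0)=0$, and let $\ep\to0$. Then $G\to\bar u^{p-1}$. The integrand $J([u])[g\phi]$ is bounded above by the integrable function $|[u]|^{p-1}|[\phi]|$. Its limit $J([u])[\chi_{\{u<k\}}\phi]$ is at most $J([\bar u])[\phi]$; in the only nontrivial case, $u(x)\ge k>u(y)$, it equals $-(u(x)-u(y))^{p-1}\phi(y)$. Fatou's lemma concludes.
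\end{proof}

Levels which move in time so as to absorb a source were used in \cite{KW,Liao} and, for doubly nonlinear equations, in \cite{CN,CDS}.

\begin{proposition}\label{prop:energy}
Let $u\in\cS(m,f_+-f)$ with $f_+,f\ge0$. Let $\vartheta\le1$ be absolutely continuous with $\vartheta'\le\kappa+f_+/b-bf$ for a constant $\kappa\ge0$. Let $\zeta$ be a cutoff, $v=(\vartheta_+^{1/(p-1)}-u)_+$ and $Y(t)=\int\fg(U,\vartheta)\zeta^pdx$. Then for $t_1<t_2$
\begin{equation}\label{eq:en1}
Y(t_2)-Y(t_1)\le\int_{t_1}^{t_2}\Big(\int\cE_t^\sigma(u,v\zeta^p)\,dm+b\kappa\int v\zeta^p\,dx\Big)dt,
\end{equation}
and for every $\sigma$
\begin{equation}\label{eq:en2}
\cE_t^\sigma(u,v\zeta^p)\le-c\av{|[v\zeta]|^p}+C\sigma^p\|\nabla\zeta\|_\infty^p\,|\{v\zeta>0\}| .
\end{equation}
\end{proposition}
\begin{proof}
Apply \eqref{eq:chain} with $G=-\fg$. By Lemma \ref{lem:g}, $\vartheta'\partial_\vartheta\fg-(f_+-f)v\le b\kappa v$, which gives \eqref{eq:en1}. Estimate \eqref{eq:en2} follows from Lemma \ref{lem:alg}(i), whose error term vanishes unless $v\zeta>0$ at $x$ or at $y$.
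\end{proof}

\subsection{Tail Estimates}
The equation is homogeneous. Therefore long jumps can be removed at the price of an exponential factor in time, as in Meyer's construction for Markov processes \cite{Mey}.

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item[(i)] Let $u$ be as in Theorem \ref{thm:main} with $x_0=0$. Put $\mu=Ch(\rho)$ and
\[
f(t)=C\int_{\R^N\setminus B_{2\rho}}u_-^{p-1}(y,t)\,j(|y|-\tfrac32\rho)\,dy .
\]
Then $e^{\mu t/(p-1)}u_+\in\cS(m,-e^{\mu t}f)$ in $B_{3\rho/2}$.
\item[(ii)] Let $u\in\cS(m,-f)$ in $B_r$ be bounded and let $0<R\le r$. Put $\mu=Cm((R,\infty))$ and
\[
f_+(t)=c\int_{\R^N}U(y,t)\,j(|y|+r)\,dy .
\]
Then $e^{\mu t/(p-1)}u\in\cS\big(m|_{(0,R]},\,e^{\mu t}(f_+-f)\big)$ in $B_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $|y|\ge2\rho$, the set of $x\in B_{7\rho/4}$ with $|x-y|\le|y|-\frac32\rho$ contains a ball of radius $\rho/8$. Hence $f\in L^1_{\rm loc}(I)$. For $x\in B_{3\rho/2}$, the difference $J(u(x)-u(y))-J(u(x)-u_+(y))$ vanishes if $|y|<2\rho$. Otherwise it is at most $C(U(x)+u_-^{p-1}(y))$, and $|x-y|\ge|y|-\frac32\rho\ge\rho/2$. Thus $\partial_tU+Lu_++\mu U\ge-f$ weakly in $B_{3\rho/2}$. Multiply by $e^{\mu t}$ and use the homogeneity of $L$.

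(ii) For $\sigma>R$ use \eqref{eq:nondiv} and $J(u(x)-u(y))\le2U(x)-2^{1-p}U(y)$. For $x\in B_r$ we have
\[
\int_{(R,\infty)}|B_\sigma|^{-1}\chi_{\{|x-y|<\sigma\}}\,dm=j(\max\{|x-y|,R\})\ge j(|y|+r).
\]
Conclude as in (i).
\end{proof}

\section{Expansion of Positivity}
In this section and the next, unless we say otherwise, $u$ is a bounded function in $\cS(m,-f)$ with $f\ge0$, and $0$ and $T$ are Lebesgue times. We put
\[
F(t)=\int_0^tf,\qquad V=U+F,\qquad\kappa(r)=r^{-p}\int_{(0,R_0r]}\sigma^p\,dm,
\]
where $R_0\in(0,1)$ is the universal constant of Lemma \ref{lem:DG} below. We prove two statements. In the first, positivity is spread by the short jumps. In the second, it is created by the long ones.

\begin{proposition}\label{prop:exp}
Let $\alpha\in(0,1]$ and $A\ge2$. There is $\eta\in(0,1)$, depending only on $\alpha$, $A$ and universal constants, with the following property. If $u\in\cS(m,-f)$ in $B_{12r}$, $2\le T\kappa(r)\le A$ and $|\{U(0)\ge M\}\cap B_r|\ge\alpha|B_r|$, then
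\[
\inf_{B_{2r}}V(T)\ge\eta\,e^{-CTh(r)}M .
\]
\end{proposition}

\begin{proposition}\label{prop:tail}
There is a universal $c_0\in(0,1)$ such that, if $u\in\cS(m,-f)$ in $B_{4r}$ and $T\kappa(r)\le c_0$, then
\[
\inf_{B_{2r}}V(T)\ge c\,e^{-CTh(r)}\int_0^T\!\int_{\R^N}U(y,t)\,j(|y|+4r)\,dy\,dt .
\]
\end{proposition}

\begin{remark}\label{rem:norm}
We use two reductions repeatedly.

(a) By \eqref{eq:hm}, $m((R_0r,\infty))\le Ch(r)$. By Lemma \ref{lem:tail}(ii) with $R=R_0r$ and by scaling, it suffices to prove such estimates for $r=1$ and $m$ supported in $(0,R_0]$, without the exponential factor. This leaves $T\kappa(r)$ unchanged, and we may still rescale $u$ and $t$.

(b) When such an estimate is applied on an interval $[t',t'']$ with $t'>0$, and its constant is at most $1$, we may replace $U(t')$ by $V(t')$. It suffices to add $F(t')$ to both sides.
\end{remark}

\subsection{De Giorgi Lemma}
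At each stage of the iteration, jumps below a threshold are handled by Lemma \ref{lem:poin}. Longer jumps have a favourable sign, because by the earlier stages they mostly land where $u$ is larger. The use of such a good term goes back to \cite{CCV}.

\begin{lemma}\label{lem:DG}
There are universal $R_0,\nu_0\in(0,1)$ with the following property. Let $m$ be supported in $(0,R_0]$, $\kappa=\int\sigma^pdm$, and $u\in\cS(m,f_+-f)$ in $B_4$ with $f_+,f\ge0$. Let $\Theta\le1$ be absolutely continuous on $[0,T]$ with $\Theta(0)=0$ and $\Theta'\le\kappa+f_+/b-bf$. If
\[
|\{U(t)<\Theta(t)-\tfrac18\}\cap B_3|\le\nu_0\quad\text{for all }t\in[0,T],
\]
then $U(T)\ge\Theta(T)-\frac14$ a.e.\ in $B_2$.
\end{lemma}
\begin{proof}
For a small universal $\delta\le\frac12$ and $n\ge0$ set
\begin{gather*}
\rho_n=2+2^{-n},\qquad\vartheta_n=\Theta-\tfrac14+2^{-n-3},\qquad A_n(t)=\{U(t)<\vartheta_n(t)\}\cap B_{\rho_n},\\
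R_n=\delta^{n+N+2},\qquad\nu_n=R_{n+1}|B_{R_{n+1}}| .
\end{gather*}
This defines $R_0$ and $\nu_0$. It suffices to show that $|A_n(t)|\le\nu_n$ for all $n$ and $t$. For $n=0$ this is the hypothesis. Assume it for the indices $0,\dots,n$.

Let $\zeta=1$ in $B_{\rho_{n+1}}$, $\zeta=0$ outside $B_{\rho_n}$ and $|\nabla\zeta|\le2^{n+1}$. Apply Proposition \ref{prop:energy} with $\vartheta=\vartheta_n$. Then $Y(0)=0$ and $\{v\zeta>0\}\subset A_n(t)$. The integrand in \eqref{eq:en1} is $\int S_\sigma\,dm$, where
\[
S_\sigma=\cE_t^\sigma(u,v\zeta^p)+b\sigma^p\int v\zeta^p\,dx .
\]

\emph{Long jumps.} Let $R_{i+1}<\sigma\le R_i$ with $0\le i<n$, and let $x\in A_n(t)$. Since $R_i\le\rho_i-\rho_{i+1}$, we have $B_\sigma(x)\subset B_{\rho_i}$. The set $A_i(t)$ fills at most the fraction $R_{i+1}$ of $B_\sigma(x)$, and on it $J(u(x)-u(y))\le1$. On the rest of this ball $U(y)\ge\vartheta_i\ge U(x)+2^{-i-4}$, so $u(y)-u(x)\ge c2^{-ib}$ by Lemma \ref{lem:g}. Hence
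\[
\fint_{B_\sigma(x)}a\,J(u(x)-u(y))\,dy\le\Lambda R_{i+1}-c\,2^{-ib(p-1)}\le-bR_i^p\le-b\sigma^p
\]
for all $i$, provided $\delta$ is small. By \eqref{eq:nondiv}, $S_\sigma\le0$.

\emph{Short jumps.} Let $\sigma\le R_n$. Since $\nu_n\le\frac12|B_{R_n}|$, Lemma \ref{lem:poin} applies to $v\zeta$ with $\Omega=\R^N$ and $r=R_n$. Together with \eqref{eq:en2} and $v\le1$ it gives
\[
S_\sigma\le\sigma^p\big(C2^{np}\nu_n-cR_n^{-p}\|v\zeta\|_{L^p}^p\big).
\]

Now $Y\le\int v\zeta\le\|v\zeta\|_{L^p}\nu_n^{1-1/p}$. So the integrand in \eqref{eq:en1} is bounded above, and it is nonpositive whenever $Y>Y_*:=C2^nR_n\nu_n$. It follows that $Y\le Y_*$ on $[0,T]$. Indeed, if $Y(t_2)>Y_*$, apply \eqref{eq:en1} with times $t_1$ that satisfy $Y(t_1)\le Y_*$ and tend to $\sup\{t<t_2:Y(t)\le Y_*\}$ to get a contradiction.

On $A_{n+1}(t)$ we have $U<\vartheta_n-2^{-n-4}$, hence $\fg\ge c2^{-n(1+b)}$. Therefore
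\[
|A_{n+1}(t)|\le C2^{n(2+b)}R_n\nu_n=C2^{n(2+b)}\delta^{n+1}\nu_{n+1}\le\nu_{n+1}
\]
for all $n$, provided $\delta$ is small.
\end{proof}

\subsection{Expansion of positivity in time}
In this subsection and the next we work in the setting of Proposition \ref{prop:exp}, normalized so that $r=M=1$, $m$ is supported in $(0,R_0]$, $\int\sigma^pdm=1$ and $2\le T\le A$. Constants may depend on $\alpha$ and $A$. For $\ep\in(0,1)$ and $\ell>0$ put
\[
w_\ell=\big(\ell-\log(1+u/\ep)\big)_+,\qquad \ell_0=\log(1+1/\ep),\qquad\omega=2^{-N-2}\alpha .
\]
We assume that $F(T)\le\ep^{p-1}/(4b)$.

Apply \eqref{eq:chain} to $\min\{u,\ep(e^\ell-1)\}$, which is allowed by Lemma \ref{lem:trunc}, with $g(u)=(u+\ep)^{1-p}$ and $G(0)=0$. Then $|G(u^{p-1})-(p-1)\log(1+u/\ep)|\le C$, because $X^{p-2}(1+X)^{1-p}-(1+X)^{-1}$ is integrable on $(0,\infty)$. The source contributes at most $C\ep^{1-p}F(T)\le C$. By Lemma \ref{lem:alg}(ii), for every cutoff with $|\nabla\zeta|\le1$ and $0\le t_1<t_2\le T$,
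\begin{equation}\label{eq:log}
\int w_\ell(t_2)\zeta^p\,dx+c\int_{t_1}^{t_2}\!\int\av{|[w_\ell]|^p\min\{\zeta(x),\zeta(y)\}^p}dm\,dt\le\int w_\ell(t_1)\zeta^p\,dx+C .
\end{equation}

\begin{lemma}\label{lem:time}
If $\ep$ is small, depending on $\alpha$ and $A$, then $|\{w_{\omega\ell_0}(t)=0\}\cap B_2|\ge\frac\alpha2|B_1|$ for all $t\in[0,T]$.
\end{lemma}
\begin{proof}
Take $\zeta=1$ in $B_1$ and $\zeta=0$ outside $B_2$. The function $\ell_0-w_{\ell_0}$ takes values in $[0,\ell_0]$. It equals $\ell_0$ where $u\ge1$, and it is below $\omega\ell_0$ where $w_{\omega\ell_0}>0$. By \eqref{eq:log},
\[
\alpha|B_1|\ell_0-C\le\int(\ell_0-w_{\ell_0}(t))\zeta^p\,dx\le\omega\ell_0|B_2|+\ell_0|\{w_{\omega\ell_0}(t)=0\}\cap B_2| .
\]
Since $\omega|B_2|=\frac\alpha4|B_1|$, the claim holds when $\ell_0$ is large.
\end{proof}

\subsection{A Shrinking Lemma}
\begin{lemma}\label{lem:shrink}
If $\ep$ is small, depending on $\alpha$ and $A$, then $|\{u(t)<\ep\}\cap B_3|\le\nu_0$ for all $t\in[1,T]$.
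\end{lemma}
\begin{proof}
Let $w=w_{\omega\ell_0}$. By Lemma \ref{lem:time} we may use Lemma \ref{lem:poin} with $\Omega=B_4$ and $r=6$. Integrate it with respect to $dm\,dt$ and apply \eqref{eq:log} with $\zeta=1$ in $B_{10}$:
\[
\int_0^T\!\int_{B_4}w^p\,dx\,dt\le C\int_0^T\!\int\av{|[w]|^p\chi_{B_{10}\times B_{10}}}dm\,dt\le C\ell_0 .
\]
Thus $\int_{B_4}w(t_1)\le C\ell_0^{1/p}$ for some $t_1\in(0,1)$. Using \eqref{eq:log} with $\zeta=1$ in $B_3$ and $\zeta=0$ outside $B_4$, we get $\int_{B_3}w(t)\le C\ell_0^{1/p}$ for all $t\in[t_1,T]$. Where $u<\ep$ we have $w\ge\omega\ell_0-\log2$. So the measure in question is at most $C\ell_0^{1/p-1}$, which tends to $0$ with $\ep$.
\end{proof}

\subsection{Proof of expansion of positivity}
\begin{proof}[Proof of Proposition \ref{prop:exp}]
Normalize as above, by Remark \ref{rem:norm}(a), and fix $\ep$ as in Lemma \ref{lem:shrink}. If $F(T)>\ep^{p-1}/(4b)$, there is nothing to prove. Otherwise choose $t_2\in(T-1,T-\frac34)$ and apply Lemma \ref{lem:DG} on $[t_2,T]$ to $u/\ep$, with
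\[
\Theta(t)=t-t_2-b\ep^{1-p}\int_{t_2}^tf .
\]
Its hypothesis holds by Lemma \ref{lem:shrink}, and $\Theta(T)\ge\frac12$. Hence $U(T)\ge\ep^{p-1}/4$ in $B_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
We reduce as in Remark \ref{rem:norm}(a), but keep the source $f_+$ produced by Lemma \ref{lem:tail}(ii). So let $u\in\cS(m,f_+-f)$ in $B_4$, with $m$ supported in $(0,R_0]$ and $T\int\sigma^pdm\le c_0$. We have to show that $\inf_{B_2}V(T)\ge c\int_0^Tf_+$. We may assume that $\int_0^Tf_+=b$ and $bF(T)\le\frac14$.

Put $\Theta(t)=\int_0^t(f_+/b-bf)$, so that $\Theta\le1$ and $\Theta(T)\ge\frac34$. Proposition \ref{prop:energy}, with $\vartheta=\Theta$, $\kappa=0$ and $\zeta=1$ in $B_3$, gives $Y(t)\le Cc_0$. By Lemma \ref{lem:g}, $|\{U(t)<\Theta(t)-\frac18\}\cap B_3|\le Cc_0\le\nu_0$ if $c_0$ is small. Lemma \ref{lem:DG} gives $U(T)\ge\frac12$ in $B_2$.
\end{proof}

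\section{Weak Harnack Estimate}
\subsection{Persistence of Mass}
To reach the exponent $p-1$ we must show that mass cannot leave a ball quickly, however concentrated it is. We estimate the flux in the spirit of Boccardo and Gallou\"et \cite{BG}; for $p=2$ compare \cite{LW}.

\begin{lemma}\label{lem:mass}
For $A\ge\max\{1,|B_1|\}$ there are $\delta,\ep,\alpha\in(0,R_0)$, depending only on $A$ and universal constants, with the following property. Let $m$ be supported in $(0,1]$ with $\int\sigma^pdm\le1$, let $u\in\cS(m,-f)$ in $B_8$, and suppose that
\[
F(1)\le\frac1{4|B_2|},\qquad\int_{B_1}U(0)\,dx\ge1,\qquad\int_{B_8}U(t)\,dx\le A\quad\text{for all }t\in[0,1].
\]
Then $\int_{B_2}U(t)\,dx\ge\frac12$ for all $t\in[0,\delta]$. If moreover $\int_{(0,\ep]}\sigma^pdm\ge\frac12$, then $|\{U(t)\ge\frac1{8|B_2|}\}\cap B_2|\ge\alpha|B_2|$ for some $t\in(0,\delta)$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $A$.

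\emph{Step 1: dissipation.} Put $\cD_\sigma(t)=\av{D(u(x),u(y))\chi_{B_4\times B_4}}$. Apply \eqref{eq:chain} with $g=(1+u)^{-\gamma}$, $G(0)=0$, and a cutoff equal to $1$ in $B_4$ and to $0$ outside $B_5$. Since $0\le G\le U$, Lemma \ref{lem:alg}(iii) and the mass bound give
\begin{equation}\label{eq:diss}
\int_0^1\!\int\cD_\sigma\,dm\,dt\le C .
\end{equation}

\emph{Step 2: large values.} For $0<r\le1$ put $\ell(r)=(2A/|B_r|)^{1/(p-1)}\ge1$. Then $\ell(r)^{\gamma p}=Cr^{-1/2}$, and $u\le\ell(r)$ in at least half of $B_r(x)$ for each $x\in B_3$. We claim that for $\sigma\le r\le1$
\begin{equation}\label{eq:UI}
\sigma^p\int_{B_3\cap\{u>2\ell(r)\}}U\min\{u,\ell(\sigma)\}^{\gamma(p-1)}\,dx\le Cr^{1/2}\cD_\sigma .
\end{equation}
Let $\theta=(p-1-\gamma)/p\in(0,1)$ and $w=(u^\theta-\ell(r)^\theta)_+$. If $u_1\le u_2$ and $u_2\ge1$, then
\[
(u_2^\theta-u_1^\theta)^p\le u_2^{-1-\gamma}(u_2-u_1)^p\le CD(u_1,u_2).
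\]
So Lemma \ref{lem:poin} gives $\sigma^p\int_{B_3\cap\{u>2\ell(r)\}}u^{p-1-\gamma}\le Cr^p\cD_\sigma$. We use this for all radii $r_i=2^{-i}r\ge\sigma$. On $\{2\ell(r_i)<u\le2\ell(r_{i+1})\}$ the integrand in \eqref{eq:UI} is at most $u^{p-1-\gamma}u^{\gamma p}\le Cr_i^{-1/2}u^{p-1-\gamma}$. These sets cover $\{2\ell(r)<u\le2\ell(\sigma)\}$, and they contribute at most $C\sum_ir_i^{p-1/2}\cD_\sigma\le Cr^{1/2}\cD_\sigma$.

If $x\in B_3$ and $u(x)>2\ell(\sigma)$, then $D(u(x),u(y))\ge cU(x)\ell(\sigma)^{-\gamma}$ for $y$ in half of $B_\sigma(x)$. Hence these points contribute at most $C\sigma^p\ell(\sigma)^{\gamma p}\cD_\sigma\le Cr^{1/2}\cD_\sigma$. This proves \eqref{eq:UI}.

\emph{Step 3: flux.} With $u_1=\min\{u(x),u(y)\}$ and $u_2=\max\{u(x),u(y)\}$, put
\[
W_\sigma=\av{(1+u_2)^{p-1}(1+u_1)^{\gamma(p-1)}\chi_{B_3\times B_3}} .
\]
By Jensen's inequality, $\fint_{B_\sigma(x)}(1+u)^{\gamma(p-1)}\le C\ell(\sigma)^{\gamma(p-1)}$ for $x\in B_3$. So, by symmetry,
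\[
W_\sigma\le C\int_{B_3}(1+u)^{p-1}\min\{1+u,\ell(\sigma)\}^{\gamma(p-1)}\,dx .
\]
If $\sigma>\delta$, this is at most $C\ell(\delta)^{\gamma(p-1)}\le C\delta^{-1/2}$. If $\sigma\le\delta$, the same bound holds for the part where $u\le2\ell(\delta)$, and \eqref{eq:UI} controls the rest. In both cases $\sigma^pW_\sigma\le C(\delta^{-1/2}\sigma^p+\delta^{1/2}\cD_\sigma)$. By \eqref{eq:diss},
\[
\int_0^\delta\!\int\sigma^pW_\sigma\,dm\,dt\le C\delta^{1/2}.
\]
Now use \eqref{eq:chain} with $G=U$ and a cutoff equal to $1$ in $B_1$ and to $0$ outside $B_2$. By H\"older's inequality,
\[
|\cE_t^\sigma(u,\zeta^p)|\le C\sigma\av{|[u]|^{p-1}\chi_{B_3\times B_3}}\le C\cD_\sigma^{1-1/p}(\sigma^pW_\sigma)^{1/p}.
\]
Hence $\int_{B_2}U(t)\ge1-\frac14-C\delta^{1/(2p)}\ge\frac12$ for $t\le\delta$, if $\delta$ is small.

\emph{Step 4: a set of positive measure.} Integrate \eqref{eq:UI} with $r=\ep$ over $\sigma\in(0,\ep]$ and $t\in(0,\delta)$. Under the additional hypothesis,
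\[
\int_0^\delta\!\int_{B_3\cap\{u>2\ell(\ep)\}}U\,dx\,dt\le C\ep^{1/2}\le\delta/8
\]
if $\ep$ is small. So for some $t\in(0,\delta)$ the set $B_2\cap\{u\le2\ell(\ep)\}$ carries mass at least $\frac38$. The set $B_2\cap\{U<\frac1{8|B_2|}\}$ carries at most $\frac18$. Hence the set in the statement has measure at least $\frac14(2\ell(\ep))^{1-p}$.
\end{proof}

We remove the upper bound on the mass by a point selection in the manner of Krylov and Safonov \cite{KS}.

\begin{lemma}\label{lem:pick}
For $\beta\ge1$ there are $\delta,\ep,\alpha\in(0,R_0)$, depending only on $\beta$ and universal constants, with the following property. Let $m$ be supported in $(0,1]$ with $\int\sigma^pdm\le1$, let $u\in\cS(m,-f)$ in $B_{16}$, and suppose that $\int_{B_1}U(0)=1$ and $F(2)\le c$. Then there is a cylinder $B_{8r}(x_1)\times[t_1,t_1+r^p]\subset B_{16}\times[0,2]$ with $r\le1$ such that
\begin{enumerate}
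\item[(i)] $\int_{B_{2r}(x_1)}U(t)\,dx\ge cr^{-\beta}$ for all $t\in[t_1,t_1+\delta r^p]$;
\item[(ii)] if $\int_{(0,\ep r]}\sigma^pdm\ge\frac12$, then $|\{U(t_2)\ge cr^{-\beta}\}\cap B_{2r}(x_1)|\ge\alpha|B_{2r}|$ for some $t_2\in(t_1,2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r_i=2^{-i}$ and
\[
M_i=\sup\Big\{\int_{B_{r_i}(x)}U(t)\,dy:\ |x|\le16(1-r_i),\ 0\le t\le\sum_{l<i}r_l^p\Big\}.
\]
Then $M_0=1$, and the sequence is bounded because $u$ is. Let $i$ be the first index with $M_{i+1}\le2^\beta M_i$, and let $r=r_i$. Then $M_i\ge r^{-\beta}$. Choose an admissible $(x_1,t_1)$ with $\int_{B_r(x_1)}U(t_1)\ge M_i/2$.

Cover $B_{8r}(x_1)$ by $C$ balls of radius $r/2$ centred in it. These balls, and the times in $[t_1,t_1+r^p]$, are admissible for $M_{i+1}$. So $\int_{B_{8r}(x_1)}U(t)\le C2^\beta M_i$ at these times.

Remove the jumps longer than $r$ by Lemma \ref{lem:tail}(ii). Since $m((r,\infty))\le r^{-p}$, this changes $U$ on $[t_1,t_1+r^p]$ by a factor between $1$ and $C$. Call the result $\tilde U$. The function $2r^NM_i^{-1}\tilde U(x_1+rx,t_1+r^pt)$ satisfies the hypotheses of Lemma \ref{lem:mass} with $A=C2^\beta$. Indeed, its source has integral at most $CF(2)$, and the scaling preserves the mass of $\sigma^pdm$. Scaling back gives (i) and (ii).
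\end{proof}

\subsection{From Mass to Pointwise Positivity}
The next two propositions are the two kinds of link in our chain.

\begin{proposition}\label{prop:jump}
If $u\in\cS(m,-f)$ in $B_{16r}$ and $T\kappa(r)\le c_0$, then
\begin{gather}
T\int_{B_r}U(0)\,dx\le Ce^{CTh(r)}\Big(\int_0^T\!\int_{B_{16r}}U\,dx\,dt+Tr^NF(T)\Big),\label{eq:J1}\\
\inf_{B_{2r}}V(T)\ge c\,e^{-CTh(r)}\min\{1,Tr^Nj(20r)\}\fint_{B_r}U(0)\,dx.\label{eq:J2}
\end{gather}
\end{proposition}
\begin{proof}
For \eqref{eq:J1}, normalize by Remark \ref{rem:norm}(a) so that $r=1$, $T=2$ and $\int_{B_1}U(0)=1$. Either $F(2)>c$, or Lemma \ref{lem:pick}(i) with $\beta=p$ gives $\int_0^2\int_{B_{16}}U\ge c\delta$. For \eqref{eq:J2}, combine \eqref{eq:J1} with Proposition \ref{prop:tail} and use $j(|y|+4r)\ge j(20r)$ in $B_{16r}$.
\end{proof}

\begin{proposition}\label{prop:diff}
Let $T_0=20^{p+1}$. If $u\in\cS(m,-f)$ in $B_{300r}$ and $T_0\le T\kappa(r)\le2T_0$, then
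\[
\inf_{B_{2r}}V(T)\ge c\,e^{-CTh(r)}\fint_{B_r}U(0)\,dx .
\]
\end{proposition}
\begin{proof}
Normalize so that the radius is $1$, $m$ is supported in $(0,R_0]$, $\int\sigma^pdm=1$, $T_0\le T\le2T_0$ and $\int_{B_1}U(0)=1$. We may assume that $F(2)\le c$. Let $\sigma_*>0$ be the least number with $\int_{(0,\sigma_*]}\sigma^pdm\ge\frac12$, and put $r_*=\sigma_*/R_0\le1$. Then $\int_{[\sigma_*,R_0]}\sigma^pdm\ge\frac12$ as well. Hence
\[
\kappa(\varrho),\,h(\varrho)\le\varrho^{-p}\ \text{ for all }\varrho,\qquad\kappa(\varrho)\ge\tfrac12\varrho^{-p}\ \text{ for }\varrho\ge r_*,\qquad j(\varrho)\ge c\ \text{ for }\varrho<\sigma_* .
\]
Let $A=2^{p+6}$. If $\varrho\ge r_*$ and $4\varrho^p\le t''-t'\le A\varrho^p$, then Proposition \ref{prop:exp} and Remark \ref{rem:norm}(b) give
\begin{equation}\label{eq:double}
|\{V(t')\ge M\}\cap B_\varrho(x)|\ge\alpha|B_\varrho|\quad\Longrightarrow\quad\inf_{B_{2\varrho}(x)}V(t'')\ge\eta(\alpha)M,
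\end{equation}
as long as $B_{12\varrho}(x)\subset B_{300}$. Write $\eta(1)=2^{-\beta_0}$, and apply Lemma \ref{lem:pick} with the universal exponent $\beta=\beta_0+p$. We use $r,x_1,t_1,\delta,\ep$ for the objects it provides.

We claim that there are $x_2\in B_{16}$, $t_2\le2$ and $\varrho_0\in[\max\{r_*,\ep r\},2]$ such that
\begin{equation}\label{eq:start}
|\{V(t_2)\ge cr^{-\beta_0}\}\cap B_{\varrho_0}(x_2)|\ge c|B_{\varrho_0}| .
\end{equation}
If $\sigma_*\le\ep r$, this is Lemma \ref{lem:pick}(ii), with $x_2=x_1$ and $\varrho_0=2r$.

If $\sigma_*>\ep r$, put $r'=\sigma_*/8$ and $\delta'=\min\{\delta,c_0(\ep/8)^p\}$. Choose $t_2$ with $\frac12\delta'r^p<t_2-t_1<\delta'r^p$. Cover $B_{2r}(x_1)$ by $C$ balls of radius $r'$ centred in it. By Lemma \ref{lem:pick}(i), one of them, say $B_{r'}(x_2)$, satisfies
\[
\int_{t_1}^{t_2}\!\int_{B_{r'}(x_2)}U\,dx\,dt\ge cr^{p-\beta}=cr^{-\beta_0}.
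\]
Since $(t_2-t_1)(r')^{-p}\le c_0$ and $j(5r')\ge c$, Proposition \ref{prop:tail} gives $V(t_2)\ge cr^{-\beta_0}$ in $B_{2r'}(x_2)$. This is \eqref{eq:start} with $\varrho_0=r_*$.

Now put $\varrho_l=2^l\varrho_0$ and choose $n$ with $10\le\varrho_n<20$. Starting from \eqref{eq:start}, apply \eqref{eq:double} with centre $x_2$ and radii $\varrho_0,\dots,\varrho_n$. For $l<n$ use time steps between $4\varrho_l^p$ and $5\varrho_l^p$. These end before the time $2+5\cdot20^p$, so the remaining time up to $T$ lies between $4\varrho_n^p$ and $A\varrho_n^p$, and we use it for the last step. After the first step we always have $\alpha=1$. Since $B_2\subset B_{2\varrho_n}(x_2)$ and $2^n\le20/(\ep r)$, we obtain
\[
\inf_{B_2}V(T)\ge c\,2^{-n\beta_0}r^{-\beta_0}\ge c .\qedhere
\]
\end{proof}

\subsection{Proof of Weak Harnack}
We prove Theorem \ref{thm:main}. By scaling, let $x_0=0$, $\rho=1$, $\tau=0$ and $t=T$. By Lemma \ref{lem:tail}(i), Lemma \ref{lem:trunc} and monotone convergence, it suffices to treat a bounded $u\in\cS(m,-f)$ in $B_{3/2}$, with $\cM=\inf_{B_1}V(T)$. Put $r_0=10^{-3}$, $\Phi=\Phi(1,T)$ and $\Xi=\Xi(1,T)$.

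\emph{Step 1: chains.} Let $r\le r_0$ and $n\ge2/r$. Covering $B_1$, we find $z_0\in B_1$ with $\fint_{B_r(z_0)}U(0)\ge c\fint_{B_1}U(0)$. Given any $z_n\in B_1$, place $z_0,\dots,z_n$ at equal distances on a segment, so that $B_r(z_{i+1})\subset B_{2r}(z_i)$. Choose Lebesgue times $0=t_0<\dots<t_n=T$ with steps close to $T/n$. We apply one of the last two propositions around $z_i$ on each $[t_i,t_{i+1}]$, using Remark \ref{rem:norm}(b).

Let $C_1=6T_0$. If $T\kappa(r)\ge C_1/r$, take $n=\lceil2T\kappa(r)/(3T_0)\rceil$. Then $2/r\le n\le CTh(r)$ and $T_0<T\kappa(r)/n<2T_0$, so Proposition \ref{prop:diff} gives
\begin{equation}\label{eq:ch1}
\fint_{B_1}U(0)\,dx\le Ce^{CTh(r)}\cM .
\end{equation}
If $T\kappa(r)<C_1/r$, take $n=\lceil2C_1/(c_0r)\rceil$. Then \eqref{eq:J2} applies and gives
\begin{equation}\label{eq:ch2}
\fint_{B_1}U(0)\,dx\le\exp\Big(CTh(r)+\frac Cr\Big(1+\log_+\frac1{Tr^{N+1}j(20r)}\Big)\Big)\cM .
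\end{equation}
By \eqref{eq:ch1}, this last estimate holds in both cases, whenever $j(20r)>0$.

\emph{Step 2: choice of the radius.} Let $\xi=\max\{1,\Xi\}$, so that $T\Psi_1(\xi)\ge\xi$. We have $Th(1/\xi)\le\Phi$. This is clear if $\Xi\le1$. Otherwise it follows from $h(1/\Xi)\le\Psi_1(\Xi)+h(1)$. Therefore $Th(r)\le C\Phi$ for all $r\ge c/\xi$.

Fix a universal $\delta\le r_0$ with $2^{-p-1}\delta^{1-p}\ge C_1$. Put $r=\delta/\xi$ and $R=R_0r$. Split $j(|z|)$ into $(j(|z|)-j(R))_+$, which is the profile of $m|_{(0,R]}$, and $j(\max\{|z|,R\})$. Since $e^{\xi|z|}-1\le2\xi|z|$ in $B_R$,
\[
\xi\le T\Psi_1(\xi)\le(2\delta)^pT\kappa(r)+T\int_{B_1}e^{p\xi|z|}j(\max\{|z|,R\})\,dz .
\]
If the first term on the right is at least $\xi/2$, then $T\kappa(r)\ge C_1/r$, and \eqref{eq:ch1} proves \eqref{eq:A}.

Otherwise the second term is at least $\xi/2$. With $S=\sup_{R\le d\le1}Td^{N+1}e^{p\xi d}j(d)$, this term is at most
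\[
S\int_{B_1}\max\{|z|,R\}^{-N-1}dz\le CS/R\le CS\xi .
\]
Hence $Td^{N+1}j(d)\ge ce^{-p\xi d}$ for some $d\in[R,1]$. Use \eqref{eq:ch2} with the radius $r_0d\ge c/\xi$. Its exponent is at most $C\Phi+Cd^{-1}(1+\xi d)\le C(\Phi+\xi)\le C(1+\Phi)$. This proves \eqref{eq:A}.

\emph{Step 3: proof of \eqref{eq:B}.} By \eqref{eq:hm} there is a universal $c_1$ such that $Th_0(1)\le c_1$ implies $T\kappa(r_0)\le c_0$. Suppose first that $Th_0(1)\le c_1$. Proposition \ref{prop:tail}, applied with radius $r_0$ around each point of $B_1$, gives
\begin{equation}\label{eq:postail}
\int_0^T\!\int_{\R^N}U(y,t)\,j(|y|+2)\,dy\,dt\le Ce^{CTh(1)}\cM .
\end{equation}
Summing \eqref{eq:J1} over a cover of $B_1$, we get $T\int_{B_1}U(0)\le Ce^{CTh(1)}\big(\int_0^T\int_{B_2}U+TF(T)\big)$. Multiply this by $j(4)$, and use \eqref{eq:postail} and $Tj(4)\le CTh_0(1)\le C$. This proves \eqref{eq:B} in the first case.

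Suppose now that $Th_0(1)>c_1$. Then $\Phi\le C+Th(1)$ by \eqref{eq:Phi}, and $Tj(4)\le CTh(1)$. So the first term of \eqref{eq:B} is bounded by \eqref{eq:A}. For the second, split $[0,T]$ at Lebesgue times $t_i$ into at most $CTh(1)$ intervals with lengths between $c_1/(3h_0(1))$ and $c_1/h_0(1)$. By \eqref{eq:postail}, the integral over $[t_{i-1},t_i]$ is at most $Ce^{CTh(1)}\inf_{B_1}V(t_i)$. If $t_i<T$, then $\Phi(1,T-t_i)\le C+Th(1)$, so \eqref{eq:A} gives $\inf_{B_1}V(t_i)\le Ce^{CTh(1)}\cM$. Summing over $i$ completes the proof. \qed

\section{Optimality}
We prove Theorem \ref{thm:opt}. Let $K=j(|x-y|)$ and $\rho=1$. We write $T$ for the waiting time and $H_q=H_q(1,T)$.

\subsection{The Exponent}
Let $0\le u_0\in C_c^\infty(B_1)$. We construct a solution whose mass does not increase. For $\ep>0$ let $u_{n+1}$ be the minimizer of
\[
\tfrac1p\|w\|_{L^p}^p+\tfrac\ep p\cE(w,w)-\int U_nw\,dx,\qquad w\in W^{j,p}(\R^N).
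\]
It is unique and nonnegative, and it satisfies $\int(U_{n+1}-U_n)\phi+\ep\cE(u_{n+1},\phi)=0$ for all $\phi\in W^{j,p}(\R^N)$. The choice $\phi=u_{n+1}$ and Young's inequality give
\[
\|u_n\|_{L^p}^p+\ep\sum_{i=1}^n\cE(u_i,u_i)\le\|u_0\|_{L^p}^p .
\]
Let $\tilde u_n$ be either $0$ or a translate of $u_n$. Test the difference of the two equations with the truncation of $(u_{n+1}-\tilde u_{n+1})/\eta$ to $[-1,1]$. The energy term is nonnegative, so letting $\eta\to0$ gives $\|U_n-\tilde U_n\|_{L^1}\le\|U_0-\tilde U_0\|_{L^1}$.

Thus the piecewise constant interpolants $U^\ep(t)$ stay in a fixed compact subset of $L^1_{\rm loc}(\R^N)$. By the equation,
\[
\Big|\int(U^\ep(t)-U^\ep(t'))\phi\,dx\Big|\le C_\phi(|t-t'|+\ep)^{1/p}\qquad\text{for }\phi\in C_c^\infty(\R^N).
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges in $L^1_{\rm loc}$ for each $t$, and a.e.\ in space-time, to some $U\in C([0,\infty);L^1_{\rm loc})$ with $U(0)=U_0$. The functions $J([u^\ep])$ are bounded in $L^{p/(p-1)}(j\,dx\,dy\,dt)$ and converge a.e., hence weakly. So $u$ is a nonnegative solution in $\R^N\times(0,\infty)$, and $\int U(t)\le\int U_0$ for all $t$.

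In particular $\inf_{B_1}U(t)\le\fint_{B_1}U_0$. Use the definition of $H_q$ along a sequence $\tau\to0$ for which $\tau$ and $\tau+T$ are Lebesgue times. Fatou's lemma gives
\[
\Big(\fint_{B_1}u_0^q\,dx\Big)^{\frac{p-1}q}\le H_q\fint_{B_1}u_0^{p-1}\,dx .
\]
As $u_0$ is arbitrary, $H_q=\infty$ for $q>p-1$. This proves (i).

\subsection{The Constant}
The upper bound in (ii) follows from \eqref{eq:A} and H\"older's inequality. For the lower bound we build two explicit supersolutions. The second is an exponential front, as suggested by Davies' method \cite{Dav}.

Let $\psi$ be nonnegative, nondecreasing and Lipschitz on $[-6,6]$. Put $w(x)=\psi(x_1)\chi_{B_2}(x)$, where $x_1$ now denotes the first coordinate, and $\mu=\int_{\R^N\setminus B_4}j(|z|)\,dz$. Pairing $z$ with $-z$, we get in $B_2$
\begin{equation}\label{eq:Lw}
Lw\ge\mu w^{p-1}+\frac12\int_{B_4}Q_\psi(x_1,|z_1|)\,j(|z|)\,dz,
\end{equation}
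where
\[
Q_\psi(y,\eta)=(\psi(y)-\psi(y-\eta))^{p-1}-(\psi(y+\eta)-\psi(y))^{p-1}.
\]
This and the following inequalities are pointwise computations when the jumps shorter than some $\ep>0$ are omitted. They pass to the weak form as $\ep\to0$, because $w$ is Lipschitz in $B_2$.

\emph{Decay in time.} Take $\psi(y)=1-e^{-y-6}$. For $|y|\le2$ and $0\le\eta\le4$,
\[
Q_\psi(y,\eta)=e^{-(p-1)(y+6)}(e^\eta-1)^{p-1}\big(1-e^{-(p-1)\eta}\big)\ge c\eta^p .
\]
Hence $Lw\ge c\,h(1)w^{p-1}$, and $e^{-ch(1)t/(p-1)}w$ is a supersolution. Since $\frac12\le w\le1$ in $B_1$,
\begin{equation}\label{eq:low1}
H_q\ge c\,e^{cTh(1)} .
\end{equation}

\emph{A travelling front.} Let $P(y)=\int_0^y\min\{y'_+,1\}^{1/(p-1)}dy'$ and $c_2=(p-1)P(\frac12)$. We claim that there is $c_3=c_3(p)>0$ such that, for $\xi>0$ and $d\in(0,4]$, the conditions
\begin{equation}\label{eq:cond}
T\int_{B_d}\big(e^{2\xi|z|}-1\big)^pj(|z|)\,dz\le c_3\xi,\qquad Te^{c_2\xi}\int_{B_4\setminus B_d}j(|z|)\,dz\le1
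\end{equation}
imply
\begin{equation}\label{eq:low2}
H_q\ge c_q\,e^{\mu T+c_2\xi}.
\end{equation}

Put $\varphi=e^{\xi P}$. Then
\[
0\le\big((\varphi')^{p-1}\big)'\le\xi^{p-1}\varphi^{p-1}\big(1+(p-1)\xi(P')^p\big).
\]
On $[y-\eta,y+\eta]$ we have $\varphi\le e^{\xi\eta}\varphi(y)$ and $(P')^p\le P'(y)+C\eta$. By the mean value theorem and the inequality $Xe^X\le e^{2X}-1$,
\begin{equation}\label{eq:Qphi}
Q_\varphi(y,\eta)\ge-2\eta^p\sup_{[y-\eta,y+\eta]}\big((\varphi')^{p-1}\big)'\ge-\frac C\xi\big(e^{2\xi\eta}-1\big)^p\big(1+\xi P'(y)\big)\varphi^{p-1}(y).
\end{equation}
At time $t$ take $\psi(y)=\min\{\varphi(y+\frac t{2T}),\varphi(\frac12)\}$. Let $W=w^{p-1}$, so that $1\le W\le e^{c_2\xi}$ in $B_2$. By \eqref{eq:Lw}, the function $u=e^{(2/T-\mu)t/(p-1)}w$ is a supersolution provided that
\[
\partial_tW+\frac2TW+\frac12\int_{B_4}Q_\psi(x_1,|z_1|)\,j(|z|)\,dz\ge0\quad\text{in }B_2 .
\]
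Let $y=x_1+\frac t{2T}$. Where $y>\frac12$, all three terms are nonnegative. Where $y<\frac12$, we have
\[
\partial_tW+\frac WT\ge\frac cT\big(1+\xi P'(y)\big)W\qquad\text{and}\qquad Q_\psi(x_1,\eta)\ge Q_\varphi(y,\eta).
\]
By \eqref{eq:Qphi} and the first condition in \eqref{eq:cond}, this absorbs the integral over $B_d$. The remaining term $W/T\ge1/T$ absorbs the integral over $B_4\setminus B_d$, by the second condition and $Q_\psi\ge-e^{c_2\xi}$.

Finally, $U(0)=e^{c_2\xi}$ in $B_1\cap\{x_1>\frac12\}$ and $U(T)=e^{2-\mu T}$ in $B_1\cap\{x_1<-\frac12\}$. This proves \eqref{eq:low2}.

\emph{Proof of (ii).} Take $d=4$ and $\xi=\delta\,\Xi/8$, where $\Xi=\Xi(1,T)$ and $\delta\in(0,1)$. Since $j(4|z|)\le j(|z|)$,
\[
T\int_{B_4}\big(e^{2\xi|z|}-1\big)^pj(|z|)\,dz\le4^NT\Psi_1(\delta\,\Xi)\le4^N\delta^p\,\Xi\le c_3\xi
\]
for a small $\delta=\delta(N,p)$. So $H_q\ge c_qe^{c\Xi}$. The geometric mean of this bound and \eqref{eq:low1} gives the lower bound in (ii).

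\emph{Proof of (iii).} Now $T=\theta$, $h(1)=N|B_1|/p$, $h_0(1)=sh(1)$, $j(4)\ge cs(1-s)$ and $\mu\ge c(1-s)$. The lower bound for $1/H_{p-1}$ follows from \eqref{eq:A}, \eqref{eq:Phi} and \eqref{eq:B}. For the upper bound put
\[
Z=C_4s(1-s)\theta+\exp\big(-c_4(s\theta)^{-\frac1{p-1}}\big),
\]
with $C_4$ large and $c_4$ small, depending on $N$ and $p$. It suffices to show that $1/H_{p-1}\le Ce^{-c\theta}Z$. If $Z\ge e^{-c_2}$, this follows from \eqref{eq:low1}.

Otherwise define $\xi>1$ by $e^{-c_2\xi}=Z$. Then
\[
s(1-s)\theta\,e^{c_2\xi}\le1/C_4,\qquad s\theta\,\xi^{p-1}\le(c_4/c_2)^{p-1}.
\]
Take $d=c_2/(4p)$, which is less than $1$. The second condition in \eqref{eq:cond} holds if $C_4$ is large. For the first, split the integral at $|z|=1/\xi$. In the inner part use $e^{2\xi|z|}-1\le C\xi|z|$. In the outer part use $(e^{2\xi|z|}-1)^p\le e^{c_2\xi/2}$ and $|z|^{-N-sp}\le\xi^{N+p}$. The left side of the first condition is then at most
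\[
Cs\theta\,\xi^p+Cs(1-s)\theta\,\xi^{N+p}e^{c_2\xi/2}\le C\big(c_4^{p-1}\xi+C_4^{-1}\big)\le c_3\xi .
\]
So \eqref{eq:low2} gives $1/H_{p-1}\le Ce^{-\mu\theta}Z$. Since $s\theta\le C$ in this case, $e^{-\mu\theta}\le Ce^{-c\theta}$. This completes the proof. \qed

\end{document}
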